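# Transparent boundary conditions in hexagonal periodic media: a short proof and a missing flux condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besse, Coatléven, Fliss, Lacroix-Violet and Ramdani factorize the Dirichlet-to-Neumann (DtN) operator of a lossy hexagonal periodic medium into a half-space DtN operator and a Dirichlet-to-Dirichlet (DtD) operator. They characterize the first factor by Riccati equations and the second by an affine equation. We give a short, self-contained derivation of this construction, in which one energy inequality replaces the spectral analysis of the propagation operator. We also show that the uniqueness asserted for the affine equation is false. We describe all its solutions, and prove that a flux condition on a single edge of the lattice selects the right one.

## 1. Introduction and problem setting

Photonic and phononic crystals can trap or guide waves by means of defects placed in a periodic structure. To compute the field near a defect, one would like to replace the infinite surrounding crystal by an exact boundary condition. For absorbing media, two families of results are relevant here.

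- For periodic waveguides, Joly, Li and Fliss [8] obtain the DtN operator from cell problems and a Riccati equation.
- For square lattices, Fliss and Joly [6, 7] match solutions defined in overlapping half-planes. This idea has since become the half-space matching method [3, 4].

Besse, Coatléven, Fliss, Lacroix-Violet and Ramdani [2] adapted both ideas to hexagonal lattices. We adopt their setting, and quote their statements from the arXiv version.

Identify $\mathbb R^2$ with $\mathbb C$. Let $\Omega^i$ be the open hexagon with vertices $de^{ij\pi/3}$, $0\le j\le5$, let $\Sigma^i$ be its boundary and let $\Omega^e$ be its exterior. Put $L=\sqrt3\,d$, $\mathbf e_1=(3d/2,L/2)$ and $\mathbf e_2=(0,L)$. Let $\Theta$ be the rotation by $2\pi/3$ about the origin. A function or distribution is *symmetric* if it is invariant under $\Theta$, and the subscript $2\pi/3$ marks spaces of symmetric elements. The model is
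$$\Delta u+\rho u=f\quad\text{in }\mathbb R^2,$$
under the following assumptions.

- **(A1)** $\rho=\rho_{\rm per}+\rho_0$, where both terms are bounded and symmetric, $\rho_{\rm per}$ has periods $\mathbf e_1$ and $\mathbf e_2$, and $\rho_0$ is supported in $\Omega^i$.
- **(A2)** $\operatorname{Im}\rho\ge\rho_b>0$.
- **(A3)** $f\in L^2(\mathbb R^2)$ is symmetric and supported in $\Omega^i$.

In [2], (A2) is written with $|\operatorname{Im}\rho|$ and used through the Lax–Milgram lemma, which presupposes a fixed sign. The negative sign reduces to ours by conjugation.

By a *solution in $\mathcal O$* we mean a function $u\in H^1(\mathcal O)$ with $\Delta u+\rho u=0$. Its outward normal derivative is denoted by $\partial_\nu u$. Let $u^e(\phi)$ be the solution in $\Omega^e$ with trace $\phi$, and set $\Lambda\phi=\partial_\nu u^e(\phi)$. The transparent condition for the problem in $\Omega^i$ is $\partial_\nu u+\Lambda u=0$, and only symmetric data $\phi$ are needed.

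The main result of [2] determines $\Lambda$ on such data through three statements, recalled in the next section. We prove the first two, and the existence part of the third, at full strength. **The uniqueness part of the third, [2, Theorem 6.1], is false as stated.** We give a counterexample, and prove uniqueness under the same assumptions on the medium once one equation is added.

## 2. Presentation of the result and of its proof

Let $A=de^{i\pi/3}$. Let $\Sigma^0$ be the open arc from $\bar A$ to $A$ formed by the two right sides of $\Omega^i$. The zigzag line
$$\Sigma^H=\bigcup_{q\in\mathbb Z}\big(\overline{\Sigma^0}+q\mathbf e_2\big)$$
consists of $\Sigma^0$, an upper part $\Sigma^+$ and a lower part $\Sigma^-$. The open region on its right is the half-space $\Omega^H$. Let $u^H(\psi)$ be the solution in $\Omega^H$ with trace $\psi\in H^{1/2}(\Sigma^H)$. The half-space DtN operator and the DtD operator are
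$$\Lambda^H\psi=\partial_\nu u^H(\psi),\qquad D_{2\pi/3}\phi=u^e(\phi)|_{\Sigma^H}.$$

**Step 1: Factorization of $\Lambda$.** For symmetric $\phi$, the distribution $\Lambda\phi$ is the symmetric extension of $(\Lambda^HD_{2\pi/3}\phi)|_{\Sigma^0}$ (Theorem 4.1). We use the observation made in [2], but need no duality construction of the restriction and extension operators.

**Step 2: Characterization of $\Lambda^H$.** The operator $\Lambda^H$ is given by cell problems and by propagation operators $\mathcal P_k$, each characterized by a Riccati equation (Theorems 5.2 and 5.3). The matching argument that gives this equation comes from [8].

The main simplification lies in the control of $\mathcal P_k$. In [2], it takes interior regularity, the spectral theory of compact operators, an eigenvector argument, and a uniform spectral bound for which the reader is sent to [6]. Here we measure a boundary datum by the $H^1$ norm of its solution. One integration by parts then shows that $\mathcal P_k$ is compact and is a strict contraction, with an explicit constant independent of $k$. We also apply the Floquet–Bloch series directly to solutions, so that its theory in $H^1(\Delta)$ and $H^{-1/2}$ is not needed.

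The technique behind the estimate is classical. It combines Caccioppoli's inequality with Widman's hole filling [11], in the spirit of Saint-Venant estimates [10]. Its use for compactness is familiar from multiscale methods [1].

**Step 3: Characterization of $D_{2\pi/3}$.** With $v=u^H(\psi)$, define $D^H\psi\in L^2(\Sigma^H)$ by
$$D^H\psi=v\circ\Theta\ \text{ on }\Sigma^-,\qquad D^H\psi=\psi\ \text{ on }\Sigma^0,\qquad D^H\psi=v\circ\Theta^{-1}\ \text{ on }\Sigma^+.$$
Theorem 6.1 of [2] asserts that $D_{2\pi/3}$ is the only bounded operator $D:H^{1/2}_{2\pi/3}(\Sigma^i)\to H^{1/2}(\Sigma^H)$ such that, for every $\phi$, the function $\psi=D\phi$ satisfies
$$\psi=D^H\psi,\qquad \psi=\phi\ \text{ on }\Sigma^0. \tag{2.1}$$
However, along the open edge $S=(A,2A)$, the half-spaces $\Omega^H$ and $\Theta\Omega^H$ touch without overlapping. There (2.1) matches the values but not the normal derivatives. The missing equation is
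$$\Lambda^H\psi+(\Lambda^H\psi)\circ\Theta^{-1}=0\quad\text{in }\mathcal D'(S). \tag{2.2}$$
In Theorem 6.1 below, one bijection gives existence, non-uniqueness for (2.1), and uniqueness for (2.1)–(2.2). It retains the comparison of two solutions in an overlap, used in [2, 7] and, in the shortest form we know, in [3, §2.1].

Section 3 collects the tools, and Sections 4–6 carry out the three steps. No result of [2] is used.

## 3. Hexagonal geometry and preliminary results

### 3.1. Sectors and half-spaces

Label the cell $\Omega^i+p\mathbf e_1+q\mathbf e_2$ by $(p,q,r)$, where $r=-p-q$. Since $\Theta\mathbf e_1=\mathbf e_2-\mathbf e_1$ and $\Theta\mathbf e_2=-\mathbf e_1$, the rotation sends $(p,q,r)$ to $(r,p,q)$. A condition in square brackets denotes the interior of the union of the closed cells that satisfy it. Thus
$$\Omega^H=[p\ge1],\qquad\Theta\Omega^H=[q\ge1],\qquad\Theta^2\Omega^H=[r\ge1].$$
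The line $\Sigma^+$ separates the cells $(0,q,-q)$, $q\ge1$, from $[p\ge1]$. The line $\Theta\Sigma^-$ separates the cells $(p,0,-p)$, $p\ge1$, from $[q\ge1]$. Set
$$F=[p\ge1,\ q\le0],\qquad W=[p\ge1,\ q\ge1].$$

- **(G1)** The sectors $F,\Theta F,\Theta^2F$ tile $\Omega^e$, and the first two meet along $\Theta\Sigma^-$.
- **(G2)** $F$ and $W$ tile $\Omega^H$. Moreover $W\subset\Theta F$ and $\partial W\subset\Sigma^+\cup\Theta\Sigma^-$.
- **(G3)** The union of the three open half-spaces is $\Omega^e\setminus Z$, where $Z=\bigcup_{j=0}^2\Theta^j(A,2A]$.

For (G1), a nonzero triple with zero sum has exactly one positive entry that is cyclically followed by a nonpositive one. The interface in (G1), and (G2), are read from the labels, since $\Theta F=[q\ge1,\ r\le0]$.

For (G3), it suffices by (G1) to examine $\Theta\Sigma^-$. Its first edge $\overline S$ separates $(1,0,-1)$ from $(0,1,-1)$. This edge therefore lies on both $\Sigma^H$ and $\Theta\Sigma^H$, and does not meet $[r\ge1]$. Beyond $2A$, the line touches only cells with $p\ge1$.

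### 3.2. Functional framework

Let $a_{\mathcal O}(u,z)=\int_{\mathcal O}(\nabla u\cdot\nabla\bar z-\rho u\bar z)$ and $\alpha=1+i(1+\|\rho\|_\infty)/\rho_b$. By (A2), we have pointwise
$$\operatorname{Re}\big[\alpha(|\nabla u|^2-\rho|u|^2)\big]\ge|\nabla u|^2+|u|^2. \tag{3.1}$$
Our domains are unions of cells, hence uniformly Lipschitz. By the Lax–Milgram lemma, the equation $\Delta u+\rho u=\mu\in H^{-1}(\mathcal O)$ with Dirichlet data in $H^{1/2}(\partial\mathcal O)$ is well posed in $H^1(\mathcal O)$. The same holds for the quasiperiodic problems of Section 5, with integrals taken over one period. By uniqueness, symmetric data in $\Omega^e$ give a symmetric $u$.

The normal derivative of a solution is defined by $\langle\partial_\nu u,z\rangle=a_{\mathcal O}(u,z)$. Adding two such identities gives the usual *transmission rule*. Two solutions on opposite sides of an interface, with equal traces, form an $H^1$ function. This function satisfies the equation across the interface if and only if the two outward normal derivatives add up to zero.

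**Lemma 3.1.** *An element of $H^{-1}(\Omega^e)$ or of $H^{-1/2}(\Sigma^i)$ with finite support is zero.*

*Proof.* Multiply by a cutoff and, in the second case, compose with the trace map, which is onto. After a translation, we have an element of $H^{-1}(\mathbb R^2)$ supported at the origin. Its Fourier transform is a polynomial that is square integrable against $(1+|\xi|^2)^{-1}d\xi$. In dimension two, such a polynomial is zero. ∎

## 4. Factorization of the DtN operator

A symmetric element of $H^{-1/2}(\Sigma^i)$ that vanishes on $\Sigma^0$ is supported at three vertices, so it is zero by Lemma 3.1. Restriction to $\Sigma^0$ is therefore injective on $H^{-1/2}_{2\pi/3}(\Sigma^i)$. Its range is denoted by $H^{-1/2}_{2\pi/3}(\Sigma^0)$, and its inverse is the symmetric extension $E_{2\pi/3}$. Let $R^H$ denote restriction from $\Sigma^H$ to $\Sigma^0$.

**Theorem 4.1.** *For every $\phi\in H^{1/2}_{2\pi/3}(\Sigma^i)$, we have $R^H\Lambda^HD_{2\pi/3}\phi\in H^{-1/2}_{2\pi/3}(\Sigma^0)$ and*
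$$\Lambda\phi=E_{2\pi/3}\,R^H\Lambda^HD_{2\pi/3}\,\phi.$$

*Proof.* The function $u^e(\phi)$ is symmetric, hence so is $\Lambda\phi$. In $\Omega^H$ it equals $u^H(D_{2\pi/3}\phi)$, by uniqueness. Since $\Omega^e$ and $\Omega^H$ coincide near each point of $\Sigma^0$, we get $(\Lambda\phi)|_{\Sigma^0}=R^H\Lambda^HD_{2\pi/3}\phi$. Now apply $E_{2\pi/3}$. ∎

## 5. Characterization of the half-space DtN operator

### 5.1. The propagation operator

Fix $k\in B=(-\pi/L,\pi/L)$. A function $u$ is *$k$-quasiperiodic* if $u(\cdot+\mathbf e_2)=e^{ikL}u$. For such functions, integrals and Sobolev norms are taken over one vertical period.

Let $X_k$ be the space of $k$-quasiperiodic functions in $H^{1/2}_{\rm loc}(\Sigma^H)$. For $\varphi\in X_k$, let $u_k(\varphi)$ be the $k$-quasiperiodic solution in $\Omega^H$ with trace $\varphi$. We use the norm
$$\|\varphi\|_k=\|u_k(\varphi)\|_{H^1},$$
which is equivalent to the usual one by well-posedness and the trace theorem.

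The propagation operator is $\mathcal P_k\varphi=u_k(\varphi)(\cdot+\mathbf e_1)|_{\Sigma^H}$. The periodicity of $\rho$ in $\Omega^H$ and uniqueness give
$$u_k(\varphi)(\cdot+p\mathbf e_1+q\mathbf e_2)=e^{iqkL}\,u_k(\mathcal P_k^p\varphi),\qquad p\ge0,\ q\in\mathbb Z. \tag{5.1}$$
Let $\Omega_0=[p=1]$ be the strip between $\Sigma^H$ and $\Sigma^H+\mathbf e_1$. One period of it is the cell $\mathcal C=\Omega^i+\mathbf e_1$.

**Proposition 5.1.** *Let $\beta=2|\alpha|/d$. For every $k$, the operator $\mathcal P_k$ is compact on $X_k$, and*
$$\|\mathcal P_k\|\le\gamma:=\beta/\sqrt{1+\beta^2}<1.$$

*Proof.* We have $x\le d$ on $\Sigma^H$ and $x\ge2d$ on $\Sigma^H+\mathbf e_1$. Let $\chi(x)$ equal $0$ for $x\le d$, equal $1$ for $x\ge2d$, and be affine in between. Put $u=u_k(\varphi)$ and $N^2=\int\chi^2(|\nabla u|^2+|u|^2)$. Testing the equation with $\chi^2u$ gives
$$\int\chi^2(|\nabla u|^2-\rho|u|^2)=-2\int\chi\chi'\,\bar u\,\partial_xu.$$
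By (3.1) and the Cauchy–Schwarz inequality, $N^2\le\beta N\|u\|_{L^2(\mathcal C)}$. Since $\chi=1$ on $\Omega^H+\mathbf e_1$, relation (5.1) yields
$$\|\mathcal P_k\varphi\|_k\le N\le\beta\|u\|_{L^2(\mathcal C)}. \tag{5.2}$$
Compactness follows, because $H^1(\mathcal C)$ embeds compactly in $L^2(\mathcal C)$. Relation (5.1) also gives $\|u\|^2_{H^1(\mathcal C)}=\|\varphi\|_k^2-\|\mathcal P_k\varphi\|_k^2$. Inserting this in (5.2), we obtain $(1+\beta^2)\|\mathcal P_k\varphi\|_k^2\le\beta^2\|\varphi\|_k^2$. ∎

### 5.2. Cell problems and the Riccati equation

Identify the lines $\Sigma^H+p\mathbf e_1$ by translation. For $\varphi,\varphi'\in X_k$, let $w_k(\varphi,\varphi')$ be the $k$-quasiperiodic solution in $\Omega_0$ with trace $\varphi$ on the left and $\varphi'$ on the right. It is computed on the single cell $\mathcal C$. Its outward normal derivatives define four local DtN operators:
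$$\partial_\nu w_k(\varphi,\varphi')=\begin{cases}\mathcal T_k^{\ell\ell}\varphi+\mathcal T_k^{r\ell}\varphi'&\text{on the left},\\[2pt] \mathcal T_k^{\ell r}\varphi+\mathcal T_k^{rr}\varphi'&\text{on the right}.\end{cases}$$
In $\Omega_0$ we have $u_k(\varphi)=w_k(\varphi,\mathcal P_k\varphi)$, and therefore
$$\Lambda_k\varphi:=\partial_\nu u_k(\varphi)=(\mathcal T_k^{\ell\ell}+\mathcal T_k^{r\ell}\mathcal P_k)\varphi. \tag{5.3}$$

**Theorem 5.2.** *The compact operator $\mathcal P_k$ is the only bounded operator $Q$ on $X_k$ with spectral radius less than $1$ such that*
$$\mathcal R(Q):=\mathcal T_k^{r\ell}Q^2+(\mathcal T_k^{\ell\ell}+\mathcal T_k^{rr})Q+\mathcal T_k^{\ell r}=0.$$

*Proof.* Given $Q$ and $\varphi$, let $w$ be the function equal, on each strip $\Omega_0+p\mathbf e_1$ with $p\ge0$, to the translate of $w_k(Q^p\varphi,Q^{p+1}\varphi)$. On $\Sigma^H+(p+1)\mathbf e_1$ the two traces agree, and the two outward normal derivatives add up to $\mathcal R(Q)Q^p\varphi$.

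If $Q=\mathcal P_k$, then $w=u_k(\varphi)$ by (5.1), so the transmission rule gives $\mathcal R(\mathcal P_k)=0$. The spectral radius of $\mathcal P_k$ is at most $\gamma$.

Conversely, let $\mathcal R(Q)=0$ and let $Q$ have spectral radius less than $1$. Then $w$ satisfies the equation throughout $\Omega^H$. It has finite energy per period, because $\sum_p\|Q^p\varphi\|_k^2<\infty$. Hence $w=u_k(\varphi)$, and $Q\varphi=\mathcal P_k\varphi$. ∎

### 5.3. From quasiperiodic data to arbitrary data

Put $c=\sqrt{L/2\pi}$. The Floquet–Bloch transform (see [9]) and its inverse are
$$\hat g_k=c\sum_{q\in\mathbb Z}e^{-iqkL}g(\cdot+q\mathbf e_2),\qquad g=c\int_B\hat g_k\,dk. \tag{5.4}$$
For $g\in H^1(\Omega^H)$, this is a Fourier series in $k$ whose coefficients are square summable in $H^1(\Omega^H\cap\{|y|<n\})$, for every $n$. It therefore converges in $L^2(B)$ with values in each of these spaces. A shift of the index shows that $\hat g_k$ is $k$-quasiperiodic. Taking traces gives the same facts for $g\in H^{1/2}(\Sigma^H)$.

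**Theorem 5.3.** *For every $\psi\in H^{1/2}(\Sigma^H)$,*
$$u^H(\psi)=c\int_Bu_k(\hat\psi_k)\,dk,\qquad \Lambda^H\psi=c\int_B\Lambda_k\hat\psi_k\,dk,\qquad \int_B\|\hat\psi_k\|_k^2\,dk=\|u^H(\psi)\|^2_{H^1(\Omega^H)}.$$
*The second identity is understood against compactly supported test functions.*

*Proof.* Let $v=u^H(\psi)$. Along a diagonal subsequence, the partial sums of $\hat v_k$ converge for almost every $k$ in all the spaces above. They satisfy the Helmholtz equation, and their traces are the partial sums of $\hat\psi_k$. Hence $\hat v_k=u_k(\hat\psi_k)$. The first identity is now (5.4), the second follows by applying $a_{\Omega^H}(\cdot,z)$, and the third is Parseval's identity. ∎

## 6. Characterization of the DtD operator

### 6.1. The affine equation and the flux condition

Fix $\phi\in H^{1/2}_{2\pi/3}(\Sigma^i)$. Let $\mathcal M$ be the space of symmetric elements of $H^{-1}(\Omega^e)$ supported in the set $Z$ of (G3). By the trace theorem, it contains the measure $g\,ds$ for every symmetric $g\in L^2(Z)$, so it has infinite dimension. For $\mu\in\mathcal M$, let $U_\mu\in H^1(\Omega^e)$ satisfy
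$$\Delta U_\mu+\rho U_\mu=\mu\ \text{ in }\Omega^e,\qquad U_\mu=\phi\ \text{ on }\Sigma^i,$$
and set $\psi_\mu=U_\mu|_{\Sigma^H}$. In particular, $\psi_0=D_{2\pi/3}\phi$.

**Theorem 6.1.** *The map $\mu\mapsto\psi_\mu$ is a bijection from $\mathcal M$ onto the set of $\psi\in H^{1/2}(\Sigma^H)$ satisfying (2.1). Moreover, $\psi_\mu$ satisfies (2.2) if and only if $\mu=0$. Hence $D_{2\pi/3}\phi$ is the unique solution of (2.1)–(2.2).*

*Proof.* With $v=u^H(\psi)$, the equation $\psi=D^H\psi$ says exactly that
$$v=v\circ\Theta^{-1}\quad\text{on }\Sigma^+\cup\Theta\Sigma^-. \tag{6.1}$$

*The map is well defined and injective.* The function $U_\mu$ is symmetric. It equals $u^H(\psi_\mu)$ in $\Omega^H$, since $\Omega^H$ does not meet $Z$. Thus (6.1) holds, and $\psi_\mu$ satisfies (2.1). Also, $\psi_\mu$ determines $U_\mu$ in $\Omega^H$, hence in $\Omega^e$ by symmetry, and so it determines $\mu$.

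*The map is onto.* Let $\psi$ satisfy (2.1), and let $U$ be the symmetric function equal to $v$ in $F$. By (G1) and (6.1), the traces of $U$ agree across the boundaries between the sectors. So $U\in H^1(\Omega^e)$, and $U=\phi$ on $\Sigma^i$.

By (G2) and (6.1), the functions $U=v\circ\Theta^{-1}$ and $v$ are two solutions in $W$ with the same trace. Hence $U=v$ in all of $\Omega^H$. By symmetry, $\mu=\Delta U+\rho U$ vanishes in the three half-spaces. By (G3), $\mu\in\mathcal M$, and $\psi=\psi_\mu$.

*The flux condition.* Take $\psi=\psi_\mu$. On the two sides of $S$, the function $U_\mu$ equals $v$ and $v\circ\Theta^{-1}$. Their outward normal derivatives are $\Lambda^H\psi$ and $(\Lambda^H\psi)\circ\Theta^{-1}$. By the transmission rule, (2.2) holds if and only if $\mu$ vanishes near every point of $S$. By symmetry, this means that $\mu$ is supported at the three points $\Theta^j(2A)$. By Lemma 3.1, it means that $\mu=0$. ∎

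**Remark 6.1 (counterexample to [2, Theorem 6.1]).** Take $\phi=0$ and let $\mu$ be arc length on $Z$. Then $\psi_*=\psi_\mu$ is nonzero, vanishes on $\Sigma^0$, and satisfies $D^H\psi_*=\psi_*$. So the bounded operator
$$D\phi=D_{2\pi/3}\phi+\Big(\int_{\Sigma^i}\phi\,ds\Big)\psi_*$$
is a second solution of the affine equation. The proof in [2] fails where the function glued from the three half-spaces is said to satisfy the Helmholtz equation in all of $\Omega^e$. It need only do so in $\Omega^e\setminus Z$. The difficulty does not arise in [3, 7], where the open half-planes cover the exterior domain.

**Remark 6.2.** Every $\psi_\mu$ with $\mu\ne0$ gives a wrong value of $\Lambda\phi$. Indeed, suppose that $R^H\Lambda^H\psi_\mu=R^H\Lambda^H\psi_0$. Then $U_\mu-U_0$ has zero Cauchy data on $\Sigma^0$, and extends by zero across this arc. For bounded $\rho$, a solution in a connected open set that vanishes on a nonempty open subset is zero (unique continuation, going back to Carleman [5]). So $U_\mu=U_0$ in $\Omega^H$, and $\mu=0$. This remark is not used elsewhere.

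### 6.2. The integral equation

For $\varphi\in X_k$ and $\mathbf x\in\Sigma^0$, put
$$(\mathcal D_k^\pm\varphi)(\mathbf x)=w_k(\varphi,\mathcal P_k\varphi)(\Theta^{\pm1}\mathbf x+\mathbf e_1).$$
In the notation of [2], $\mathcal D_k^\pm=\mathcal D_k^{\ell\pm}+\mathcal D_k^{r\pm}\mathcal P_k$. These operators give traces of $u_k(\varphi)$ on $\partial\mathcal C$, so they are bounded from $X_k$ to $L^2(\Sigma^0)$, uniformly in $k$. By Proposition 5.1, we may define
$$K(k,\xi)=\frac L{2\pi}\Big[R^H+\mathcal D_k^+\big(e^{-i\xi L}-\mathcal P_k\big)^{-1}+\mathcal D_k^-\big(e^{i(k+\xi)L}-\mathcal P_k\big)^{-1}\Big].$$
Let $J=\Sigma^H\cap\{|y|<L\}$. Let $H^{1/2}_{QP}$ be the space of families $(\varphi_k)_{k\in B}$, with $\varphi_k\in X_k$, whose restrictions to $J$ belong to $L^2(B;H^{1/2}(J))$.

**Corollary 6.2.** *The Floquet–Bloch transform of $D_{2\pi/3}\phi$ is the only family $(\varphi_k)\in H^{1/2}_{QP}$ such that*
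$$\begin{aligned}
&\text{(i)}&&\varphi_\xi=\int_BK(k,\xi)\varphi_k\,dk&&\text{on }\Sigma^0,\text{ for a.e. }\xi\in B,\\
&\text{(ii)}&&c\int_B\varphi_k\,dk=\phi&&\text{on }\Sigma^0,\\
&\text{(iii)}&&\int_B\big[\Lambda_k\varphi_k+(\Lambda_k\varphi_k)\circ\Theta^{-1}\big]\,dk=0&&\text{on }S.
\end{aligned}$$

*Proof.* The translates of $J$ overlap, so $\|\psi\|^2_{H^{1/2}(\Sigma^H)}$ is equivalent to $\sum_q\|\psi(\cdot+q\mathbf e_2)\|^2_{H^{1/2}(J)}$. By Parseval's identity, (5.4) is then a bijection from $H^{1/2}(\Sigma^H)$ onto $H^{1/2}_{QP}$. Write $\varphi_k=\hat\psi_k$. Then (ii) says that $\psi=\phi$ on $\Sigma^0$, and (iii) is (2.2) by Theorem 5.3.

It remains to identify (i). We have $\Theta\mathbf e_2=-\mathbf e_1$ and $\Theta^{-1}\mathbf e_2=\mathbf e_1-\mathbf e_2$. So Theorem 5.3 and (5.1) give, on $\Sigma^0$ and for $n\ge1$,
$$(D^H\psi)(\cdot-n\mathbf e_2)=c\int_B\mathcal D_k^+\mathcal P_k^{n-1}\varphi_k\,dk,$$
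$$(D^H\psi)(\cdot+n\mathbf e_2)=c\int_Be^{-inkL}\,\mathcal D_k^-\mathcal P_k^{n-1}\varphi_k\,dk.$$
On $\Sigma^0$ itself, $D^H\psi=c\int_BR^H\varphi_k\,dk$. Insert these expressions in (5.4). Since $\|\mathcal P_k^n\|\le\gamma^n$ and $\int_B\|\varphi_k\|_k\,dk<\infty$, we may sum under the integral. For $|\zeta|=1$ we have $\sum_{n\ge1}\zeta^n\mathcal P_k^{n-1}=(\zeta^{-1}-\mathcal P_k)^{-1}$, and we obtain
$$\big(\widehat{D^H\psi}\big)_\xi=\int_BK(k,\xi)\varphi_k\,dk\quad\text{on }\Sigma^0.$$
By uniqueness of Fourier coefficients, (i) is equivalent to $\psi=D^H\psi$. Theorem 6.1 completes the proof. ∎

Equations (i)–(ii) are the integral formulation of [2]. They are equivalent to (2.1), so (iii) cannot be omitted.

## 7. Summary and conclusion

The construction of [2] rests on the coercivity (3.1), the inequality (5.2) and the bijection of Theorem 6.1. With the flux condition added, it gives $\Lambda\phi$ for symmetric $\phi$ as follows.

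1. For each $k\in B$, solve the cell problems and the Riccati equation of Theorem 5.2. Form $\Lambda_k$ by (5.3), and form $\mathcal D_k^\pm$.
2. Solve (i)–(iii) of Corollary 6.2 for $(\varphi_k)$.
3. Set $\displaystyle\Lambda\phi=E_{2\pi/3}R^H\Big(c\int_B\Lambda_k\varphi_k\,dk\Big)$.

The added equation (iii) is posed on one edge and involves only the operators $\Lambda_k$. It therefore requires no new cell problem.
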